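\documentclass[a4paper,12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\title{A short proof of the $212/135$ bound\\ for cycle covers of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\let\phi=\varphi

\begin{document}

\maketitle

\begin{abstract}
Luko\v{t}ka showed that the $m$ edges of a bridgeless cubic graph can be covered
by three cycles of total length at most $212/135\cdot m$. We give a short proof
that relies only on Jaeger's $4$-flow theorem and Edmonds' description of the
perfect matching polytope. The case tables of the original proof are replaced by
one Kempe switch and a parity count. Luko\v{t}ka's bound $47/30\cdot m$ for
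cyclically $4$-edge-connected cubic graphs follows as well.
\end{abstract}

\section{Introduction}

Graphs may have loops and parallel edges. By a \emph{cycle} we mean a set of
edges, possibly empty, in which every vertex has even degree. A \emph{circuit}
is a connected $2$-regular subgraph. A family of cycles whose union is the whole
edge set is a \emph{cycle cover}, and its \emph{length} is the sum of the sizes
of its members. The main problem on short covers goes back to Alon and
Tarsi~\cite{AT}.

\begin{conjecture}\label{conj}
The edges of a bridgeless graph with $m$ edges can be covered by cycles of total
length at most $7/5\cdot m$.
\end{conjecture}

The Petersen graph attains this value. Jamshy and Tarsi~\cite{JT} showed that
Conjecture~\ref{conj} implies the Cycle Double Cover Conjecture. A proof of the
latter was announced in 2026 (see~\cite{oum}); it plays no role here. For general
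bridgeless graphs, the bound $5/3\cdot m$ of Alon and Tarsi~\cite{AT} and of
Bermond, Jackson, and Jaeger~\cite{BJJ} has been lowered by a logarithmic term by
Song and Zhu~\cite{SZ}.

More is known for cubic graphs. Kaiser et al.~\cite{kaiser} obtained
$34/21\cdot m$, and Fan~\cite{fan} obtained $29/18\cdot m$. Candr\'akov\'a and
Luko\v{t}ka~\cite{CL} reached $8/5\cdot m$, and $212/135\cdot m$ when the
$5$-circuits of the graph are pairwise disjoint. Luko\v{t}ka~\cite{L} removed
this hypothesis. His two bounds are, to our knowledge, still the best available,
and our purpose is to prove them more simply.

\begin{theorem}[Luko\v{t}ka~\cite{L}]\label{thm:main}
The $m$ edges of any bridgeless cubic graph can be covered by three cycles of
total length at most $212/135\cdot m$.
\end{theorem}

\begin{theorem}[Luko\v{t}ka~\cite{L}]\label{thm:main2}
For cyclically $4$-edge-connected cubic graphs, the bound in
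Theorem~\ref{thm:main} can be replaced by $47/30\cdot m$.
\end{theorem}

We keep the overall plan of \cite{kaiser,CL,L}: choose a $2$-factor, build two
covers from a flow, and take the shorter one. The two kinds of covers, the use of
forests, and the splitting of vertices to force equal flow values are taken from
earlier work~\cite{kaiser,fan}. From~\cite{L} we take the averaging over
colours, the weights of the two covers, and the idea of restoring some
$5$-circuits one by one while treating others in pairs. The choice of the
$2$-factor follows \cite{CL,L}.

The simplification is in the construction and analysis of the flow, which occupy
most of~\cite{L}. There are three changes.
\begin{itemize}
\item A single Kempe switch (Lemma~\ref{kempe}) lets us balance the colours
between the two bipartition classes of every even circuit of the $2$-factor.
This replaces both the case analysis for $6$-circuits and Fan's
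theorem~\cite{fan} on zeroes in circuits of length less than $20$. The same
switch handles $5$-circuits.
\item The pairs of $5$-circuits form an arbitrary maximal matching, so no
auxiliary orderings are needed.
\item In the second cover we reserve two edges inside each pair. A parity count
then gives the required saving for \emph{every} colouring of the boundary of the
pair. The classification and modification of these colourings, which is the
longest case analysis in~\cite{L}, disappears.
\end{itemize}

Section~2 contains the two lemmas on flows. In Section~3 we pair the
$5$-circuits of a $2$-factor, in Section~4 we find the flow, and in Section~5 we
construct and estimate the covers. Section~6 supplies the $2$-factor and
completes the proofs.

\section{Flow modifications}

Every edge, including a loop, has two \emph{ends}. For a vertex set $S$, the
\emph{edge cut} $\partial(S)$ consists of the edges with exactly one end in $S$.
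For a circuit $C$ we write $|C|$ for its length and $\partial(C)$ for
$\partial(V(C))$.

A \emph{flow} assigns elements of $\Z_2\times\Z_2$ to the edges so that the
values of the ends at each vertex sum to zero. The three non-zero elements are
called \emph{colours}, and a flow is \emph{nowhere-zero} if it uses only colours.
In any flow, the edges of any two colours form a cycle. In a nowhere-zero flow,
the number of ends of each colour at a vertex has the parity of its degree.
Exchanging two colours along a circuit that uses no other value gives a flow
again; this is a \emph{Kempe switch}.

\begin{lemma}\label{kempe}
Let $H$ be a graph with a nowhere-zero flow and let $v$ be a vertex of degree at
least four. Divide the ends at $v$ into two non-empty classes. Then some
nowhere-zero flow on $H$ gives the same colour to two ends from different
classes.
\end{lemma}

\begin{proof}
Take a nowhere-zero flow and suppose that it does not have this property. Some
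two ends at $v$ have the same colour $a$, so they lie in the same class. An end
$h$ from the other class has a colour $b\ne a$. The edge of $h$ lies on a circuit
that uses only $a$ and $b$; switch along it. The circuit contains just one end at
$v$ besides $h$. Hence one of the first two ends keeps the colour $a$, which is
now also the colour of $h$.
\end{proof}

The next lemma is a form of a lemma on $5$-circuits from~\cite{L}.

\begin{lemma}\label{five}
Let $H$ be a graph with a nowhere-zero flow and let $v$ be a vertex of degree
five with no loop. Let $e_0,\dots,e_4$ be the edges at $v$, indexed modulo~$5$,
and suppose that two of them are parallel. Then some nowhere-zero flow on $H$
gives the same colour to three consecutive edges $e_i$, $e_{i+1}$, $e_{i+2}$.
\end{lemma}

\begin{proof}
In a nowhere-zero flow, three edges at $v$ share a colour and the other two have
the remaining two colours. Call these two edges \emph{rare}; we want them to be
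consecutive. After rotating the indices, the parallel edges are either $e_1,e_4$
or $e_2,e_3$. By Lemma~\ref{kempe}, with one class consisting of a single end, we
may assume that $e_1$ is not rare in the first case and that $e_0$ is not rare in
the second.

If the parallel edges have the same colour, we may replace it on both of them by
any other. We use the colour of $e_0$ in the first case and that of $e_1$ in the
second, and we are done.

Otherwise at least one of the parallel edges is rare, and we are free to exchange
their colours. In the first case $e_4$ is rare, and the other rare edge is $e_0$,
$e_2$, or $e_3$, each of which is next to $e_1$ or $e_4$. In the second case the
rare edges are $e_2$ and $e_3$, or one of these together with $e_1$ or $e_4$.
In both cases the rare edges are consecutive before or after the exchange.
\end{proof}

\section{Linked $5$-circuits}

Let $G$ be a bridgeless cubic graph with $n$ vertices and $m=3n/2$ edges. A
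$2$-factor $F$ of $G$ is \emph{admissible} if the graph $G/F$, obtained by
contracting each circuit of $F$ to a vertex, has no edge cut of size one or
three. In Sections~3--5 we fix an admissible $F$ and write $M$ for the
complementary perfect matching, which is also the edge set of $G/F$. Note that
$F$ has no $3$-circuit and that its $5$-circuits have no chords.

Two distinct circuits of $F$ are \emph{linked} if at least two edges of $M$ join
them. A $5$-circuit of $F$ is \emph{lonely} if it is linked to no circuit. Let
$\ell(F)$ be the number of lonely circuits.

\begin{lemma}\label{lonely}
A lonely circuit is vertex-disjoint from all other $5$-circuits of $G$.
\end{lemma}

\begin{proof}
Suppose that a $5$-circuit $D$ meets a $5$-circuit $C$ of $F$ and $D\ne C$. As
$C$ has no chord, $D$ contains an edge of $M$ from $C$ to another circuit $C'$ of
$F$. Now $D$ has at most two edges in the matching $M$, and it has an even number
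of edges in each of the cuts $\partial(C),\partial(C')\subseteq M$. So a second
edge of $D$ joins $C$ to $C'$, and $C$ is not lonely.
\end{proof}

Fix a maximal collection of disjoint pairs of linked $5$-circuits of $F$. From
now on a \emph{pair} means a member of this collection. A $5$-circuit of $F$ that
is neither lonely nor in a pair is \emph{free}. By maximality, no two free
circuits are linked.

\section{Finding the flow}

We start from the following result.

\begin{theorem}[Jaeger~\cite{jaeger}]\label{jaeger}
A graph with no edge cut of size one or three has a nowhere-zero
$(\Z_2\times\Z_2)$-flow.
\end{theorem}

Given a flow on $G$ that has no zero on $M$, the \emph{colour of a vertex} is the
colour of its edge in $M$. Such a flow induces a nowhere-zero flow on $G/F$.
Hence on each circuit $C$ of $F$ the number of vertices of each colour has the
parity of $|C|$.

\begin{lemma}\label{flow}
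There is a flow $\phi$ on $G$ that has no zero on $M$ and satisfies the following.
\begin{enumerate}
\item[(P1)] On each circuit of $F$, zero is a least frequent of the four values.
\item[(P2)] There is no zero on any free circuit, and no zero on at least one
circuit of each pair.
\item[(P3)] The two bipartition classes of each even circuit of $F$ contain
equally many vertices of each colour.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{jaeger}, $G/F$ has a nowhere-zero flow. We change this graph in
steps, each of which preserves the existence of such a flow.

Suppose that a $5$-circuit $C=v_0v_1v_2v_3v_4$ of $F$ and some circuit linked to
it are both still contracted. By Lemma~\ref{five} we may assume that the edges of
$M$ at $v_0,\dots,v_4$ have colours $a,a,a,b,c$. We can then \emph{restore} $C$,
that is, undo its contraction, and give $v_0v_1,v_1v_2,\dots,v_4v_0$ the colours
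$c,b,c,a,b$. In this way we first restore all free circuits, which is possible
because each is linked to a circuit that is not free. Then we restore one circuit
of each pair.

Next consider the vertex representing an even circuit of $F$. The bipartition of
the circuit divides its ends into two classes of equal size. As long as the
vertex has degree at least four, we use Lemma~\ref{kempe} to give the same colour
to two ends from different classes, and we move these two ends to a new vertex.
Eventually each even circuit is represented by vertices of degree two, each with
one end from either class.

Take a nowhere-zero flow on the final graph. The two ends at a vertex of degree
two have the same colour, which gives (P3). On each circuit of $F$ that was not
restored, the colours of the vertices sum to zero. So the flow extends to that
circuit: choose the value of one edge and proceed around it. Adding a suitable
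constant to all edges of the circuit gives (P1). The restored circuits have no
zero, so they satisfy (P1) too, and (P2) holds.
\end{proof}

\section{The covers}

Fix a flow $\phi$ as in Lemma~\ref{flow}. A \emph{block} is either a pair or a
circuit of $F$ that is in no pair. For a block $X$, let $|X|$ be its number of
vertices and let $z(X)$ be the number of zero edges on its circuits. We will find
covers of lengths at most $2n+2\sum_X z(X)$ and $2n+\sum_X y(X)$, for a suitable
function $y$, and then bound $z+y$ on each block.

\begin{lemma}\label{cover1}
The graph $G$ has a cover by three cycles of length $2n+2\sum_X z(X)$.
\end{lemma}

\begin{proof}
For each two colours, take the symmetric difference of $F$ and the cycle formed
by the edges of these colours. The three resulting cycles cover each of the $n/2$
edges of $M$ twice, each non-zero edge of $F$ once, and each zero edge three
times.
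\end{proof}

If $T$ is an even set of vertices of a circuit $C$, then exactly two subsets of
$E(C)$ have $T$ as their set of odd-degree vertices, and they are complementary.
We call them the \emph{halves} of $C$ for $T$. If a subset of $M$ covers an even
number of vertices on each circuit of $F$, then adding a corresponding half of
each circuit turns it into a cycle.

Call $B\subseteq M$ a \emph{join} if the number of vertices it covers on each
circuit $C$ of $F$ has the parity of $|C|$. The vertices of $C$ not covered by a
join $B$ form an even set. Write the sizes of the halves for this set as
$|C|/2\pm\sigma_B(C)$, where $\sigma_B(C)\ge0$. We need two facts.
\begin{enumerate}
\item[(S1)] If $C$ is odd, then $\sigma_B(C)\ge 1/2$.
\item[(S2)] If $C$ is even and $B$ covers exactly two of its vertices, one from
each bipartition class, then $\sigma_B(C)=1$.
\end{enumerate}
The first is clear. In the second, $C$ without the two vertices has a perfect
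matching, and this is a half of size $|C|/2-1$. For a block $X$, let
$\sigma_B(X)$ be the sum of $\sigma_B$ over its circuits.

\begin{lemma}\label{cover2}
If $A$ and $B$ are disjoint joins, then $G$ has a cover by three cycles of length
$2n+2|A|+|B|-\sum_X\sigma_B(X)$.
\end{lemma}

\begin{proof}
Extend $A\cup B$ to a cycle $D$ by adding halves. The cycles $D$ and
$D\mathbin{\triangle}F$ cover $F$ once and $A\cup B$ twice, so their total length
is $n+2|A|+2|B|$. For the third cycle, extend $M-B$ by a smaller half of each
circuit. Its length is $(n/2-|B|)+(n/2-\sum_X\sigma_B(X))$.
\end{proof}

We now construct small joins. For each pair $P$, reserve two edges
$p_P,q_P\in M$ between its circuits. Let $K$ arise from $G/F$ by contracting
every $p_P$ and deleting every $q_P$. The vertices of $K$ are the blocks. For a
colour $a$, take the edges of $K$ of colour $a$ and repeatedly delete the edges of
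a circuit, until a forest $J_a$ remains. Both before and after the deletions, the
degree of each block $X$ has the parity of $|X|$.

In particular, the numbers of vertices that $J_a$ covers on the two circuits of a
pair have the same parity. Call the pair \emph{$a$-deficient} if both are even,
and put
\[
A_a=J_a\cup\{p_P: P\text{ is $a$-deficient}\},\qquad
B_a=J_a\cup\{q_P: P\text{ is $a$-deficient}\}.
\]
These sets are joins, and $A_a\cap B_b=\emptyset$ whenever $a\neq b$. Let
$w_a(X)$ be the number of the following two statements that hold: $X$ is incident
with an edge of $J_a$; $X$ is an $a$-deficient pair. A forest has no more edges
than non-isolated vertices, so $|A_a|=|B_a|\le\sum_X w_a(X)$. Define
\[
y(X)=\sum_{a}\Bigl(w_a(X)-\tfrac13\,\sigma_{B_a}(X)\Bigr),
\]
where the sum is over the three colours. Apply Lemma~\ref{cover2} to $A_a$ and
$B_b$, and average over the six choices of distinct $a$ and $b$. We obtain a
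cover by three cycles of length at most
\begin{equation}\label{eq:second}
2n+\sum_X y(X).
\end{equation}

\begin{lemma}\label{blocks}
We have $z(X)+y(X)\le |X|/2+1$ if $X$ is a lonely circuit, and
$z(X)+y(X)\le |X|/2$ for every other block $X$.
\end{lemma}

\begin{proof}
By (P1), a circuit $C$ of $F$ has at most $\lfloor |C|/4\rfloor$ zero edges.

\medskip\noindent\emph{$X$ is an odd circuit.}
By (S1), $y(X)\le 3-1/2=5/2$. If $|X|\ge7$, then
$z(X)\le\lfloor |X|/4\rfloor\le(|X|-5)/2$. If $|X|=5$, then either $X$ is free
and $z(X)=0$ by (P2), or $X$ is lonely and $z(X)\le 1$.

\medskip\noindent\emph{$X$ is a pair.}
By (P2), $z(X)\le1$. We claim that $w_a(X)\le1$ for some colour $a$. There are
six ends at $X$ in $K$, three on each circuit, and each colour occurs on an even
number of them. A colour that does not occur satisfies the claim. Otherwise each
colour occurs twice and, since three is odd, some colour $a$ occurs once on each
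circuit. The forest $J_a$ contains neither or both of these two ends. In the
first case $X$ is not incident with $J_a$, and in the second $X$ is not
$a$-deficient. This proves the claim. With (S1) it gives
$y(X)\le(1+2+2)-1=4$, so $z(X)+y(X)\le5=|X|/2$.

\medskip\noindent\emph{$X$ is an even circuit.}
Let $k$ be the number of colours on its vertices, so that $y(X)\le k$. If
$k\le\lceil |X|/4\rceil$, we are done, because
$\lfloor |X|/4\rfloor+\lceil |X|/4\rceil=|X|/2$. Each colour occurs an even
number of times, so the only other values of $(|X|,k)$ are $(4,2)$, $(6,3)$, and
$(8,3)$. By (P3), a colour that occurs exactly twice occurs once in each
bipartition class.

In the case $(6,3)$, every colour $a$ occurs exactly twice. If $J_a$ covers
neither of the two vertices, then $w_a(X)=0$. Otherwise it covers both, and
$\sigma_{B_a}(X)=1$ by (S2). Thus each colour contributes at most $2/3$ to $y(X)$,
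and $z(X)+y(X)\le1+2=3$.

In the cases $(4,2)$ and $(8,3)$, some colour $a$ occurs exactly twice. The edges
of $X$ with values in $\{0,a\}$ and the remaining edges of $X$ are the two halves
for the vertices not coloured $a$. By (S2), applied to the join formed by all
edges of $M$ of colour $a$, one of these halves has $|X|/2-1$ edges. It contains
all occurrences on $X$ of two of the four values, so $z(X)<|X|/4$ by (P1). Hence
$z(X)+y(X)$ is at most $0+2$ when $|X|=4$, and at most $1+3$ when $|X|=8$.
\end{proof}

\begin{lemma}\label{combined}
If $F$ is an admissible $2$-factor of $G$, then $G$ has a cover by three cycles
of length at most $14/9\cdot m+2/3\cdot\ell(F)$.
\end{lemma}

\begin{proof}
Give weight $1/3$ to the cover from Lemma~\ref{cover1} and weight $2/3$ to the
cover from~\eqref{eq:second}. By Lemma~\ref{blocks}, the shorter of the two has
length at most
\[
2n+\frac23\sum_X\bigl(z(X)+y(X)\bigr)
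\le 2n+\frac23\Bigl(\frac n2+\ell(F)\Bigr)
=\frac{14}{9}\,m+\frac23\,\ell(F).\qedhere
\]
\end{proof}

\section{Bounding $\ell(F)$}

The arguments of this section are those of \cite{CL,L}; we include them for
completeness. For a function $x$ on the edges and an edge set $Y$, let
$x(Y)=\sum_{e\in Y}x(e)$.

\begin{theorem}[Edmonds~\cite{edmonds}]\label{edmonds}
Let $x$ be a non-negative function on the edges of a loopless graph. Suppose that
$x(\partial(\{v\}))=1$ for each vertex $v$ and $x(\partial(S))\ge1$ for each
vertex set $S$ of odd size. Then there is a probability distribution on perfect
matchings under which each edge $e$ is chosen with probability $x(e)$.
\end{theorem}

In the cubic graph $G$ we have $|\partial(S)|\equiv|S|\pmod2$ for every vertex
set $S$. Let $\N$ be the set of chordless $5$-circuits of $G$ that are
vertex-disjoint from all other $5$-circuits. Clearly $|\N|\le n/5$.

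\begin{lemma}\label{choose}
Suppose that $x$ satisfies the hypotheses of Theorem~\ref{edmonds} for $G$ and
sums to $1$ on every edge cut of size three. Then $G$ has an admissible
$2$-factor $F$ with
\[
\ell(F)\le\sum_{C\in\N}\frac{x(\partial(C))-1}{4}.
\]
\end{lemma}

\begin{proof}
Let $M$ be the random perfect matching from Theorem~\ref{edmonds} and let $F$ be
its complement. An edge cut of size three contains at least one edge of $M$, and
exactly one on average. So with probability $1$ it contains exactly one. The edge
cuts of $G/F$ are edge cuts of $G$ contained in $M$, and $G$ is bridgeless, so
$F$ is admissible.

For $C\in\N$, the number $|M\cap\partial(C)|$ is at least $1$, and it equals $5$
if $C$ is a circuit of $F$. By Lemma~\ref{lonely}, all lonely circuits belong to
$\N$. Hence $\ell(F)\le\sum_{C\in\N}(|M\cap\partial(C)|-1)/4$, and it remains to
take expectations.
\end{proof}

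\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $G$ is bridgeless, Lemma~\ref{choose} applies to the constant function
$x=1/3$. It gives an admissible $F$ with $\ell(F)\le|\N|/6\le n/30=m/45$. By
Lemma~\ref{combined}, $G$ has a cover by three cycles of length at most
\[
\frac{14}{9}\,m+\frac{2}{135}\,m=\frac{212}{135}\,m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Now $G$ is bridgeless and every edge cut of size three consists of the edges at
one vertex. Let $t$ be the number of edges that join two distinct members of
$\N$. Start with $x=1/3$ and do the following for each of these $t$ edges.
Decrease its value by $2/15$. Then, for each of its two endvertices $v$, walk
once around the member of $\N$ through $v$, starting at $v$, and add
$1/15,\,-1/15,\,1/15,\,-1/15,\,1/15$ to the successive edges.

The sum at each vertex remains $1$. An edge of a member of $\N$ is decreased at
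most twice, so $x\ge1/5$ everywhere, and $x$ sums to at least $1$ on each edge
cut of size at least five. Thus Lemma~\ref{choose} applies and gives an
admissible $F$ with $\ell(F)\le|\N|/6-t/15$.

Counting the edges between the members of $\N$ and the other vertices, we get
$5|\N|-2t\le3(n-5|\N|)$, that is, $|\N|\le(3n+2t)/20$. Therefore
$\ell(F)\le n/40=m/60$, and Lemma~\ref{combined} gives a cover by three cycles of
length at most $14/9\cdot m+m/90=47/30\cdot m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} N. Alon, M. Tarsi: \emph{Covering multigraphs by simple circuits},
SIAM J. Algebraic Discrete Methods 6 (1985), 345--350.

\bibitem{BJJ} J. C. Bermond, B. Jackson, F. Jaeger: \emph{Shortest coverings of
graphs with cycles}, J. Combin. Theory Ser. B 35 (1983), 297--308.

\bibitem{CL} B. Candr\'akov\'a, R. Luko\v{t}ka: \emph{Short cycle covers on cubic
graphs by choosing a $2$-factor}, SIAM J. Discrete Math. 30 (2016), 2086--2106.

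\bibitem{edmonds} J. Edmonds: \emph{Maximum matching and a polyhedron with
$0,1$-vertices}, J. Res. Nat. Bur. Standards Sect. B 69B (1965), 125--130.

\bibitem{fan} G. Fan: \emph{Integer $4$-flows and cycle covers}, Combinatorica 37
(2017), 1097--1112.

\bibitem{jaeger} F. Jaeger: \emph{Flows and generalized coloring theorems in
graphs}, J. Combin. Theory Ser. B 26 (1979), 205--216.

\bibitem{JT} U. Jamshy, M. Tarsi: \emph{Short cycle covers and the cycle double
cover conjecture}, J. Combin. Theory Ser. B 56 (1992), 197--204.

\bibitem{kaiser} T. Kaiser, D. Kr\'a\v{l}, B. Lidick\'y, P. Nejedl\'y,
R. \v{S}\'amal: \emph{Short cycle covers of graphs with minimum degree three},
SIAM J. Discrete Math. 24 (2010), 330--355; arXiv:0908.1423.

\bibitem{L} R. Luko\v{t}ka: \emph{Short cycle covers of cubic graphs and
intersecting $5$-circuits}, arXiv:1901.10718 (2019).

\bibitem{oum} S. Oum: \emph{A proof of the cycle double cover conjecture by
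OpenAI: An exposition}, arXiv:2607.16356 (2026).

\bibitem{SZ} D. Song, X. Zhu: \emph{Bound on shortest cycle covers},
arXiv:2412.20874.

\end{thebibliography}

\end{document}
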